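\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exmp}[lem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\lng}{\mathrm{lg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Presentation by Conjugation for Root Systems\\
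Extended by Arbitrary Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an irreducible root system extended by an abelian group $G$, let $\cW$ be its Weyl group and let $\cU$ be the group given by the presentation by conjugation. Hofmann showed that $\ker(\cU\to\cW)$ is isomorphic to $\ker(\cU^\ab\to\cW^\ab)$ if $G$ is free abelian and $R$ is tame. We prove this for every abelian group $G$ and every $R$, and we compute the kernel in each type. In type $A_1$ this answers a question of Hofmann. To do so we describe the central commutators of $\cU$ by generators and relations, and we construct $\cW$ in the cases not covered by the earlier definitions.
\end{abstract}

\tableofcontents

\section{Introduction}

The root system of an extended affine Lie algebra is assembled from a finite root system and a lattice. Such extended affine root systems (EARSs) are studied in \cite{Sai85} and \cite{AAB97}. Yoshii \cite{Yos04} replaced the lattice by an arbitrary abelian group $G$ and obtained the root systems $R\subseteq G\times\Delta$ extended by $G$, where $\Delta$ is an irreducible finite root system.

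The set $T$ of reflections of $R$ is closed under conjugation, and the presentation by conjugation defines the group
\begin{equation}\label{eq:U}
\cU=\big\langle (t^\cU)_{t\in T}~\big|~(t^\cU)^2=1,~~
s^\cU t^\cU s^\cU=(sts)^\cU\text{ for }s,t\in T\big\rangle .
\end{equation}
It maps onto the Weyl group $\cW$, and the problem is to find the kernel. For EARSs, where $G$ is finitely generated and free, this is well understood. The kernel is trivial in the simply laced types of rank at least two \cite{Kry00} and in the types $F_4$ and $G_2$ \cite{Aza99}. It is trivial if and only if $R$ is minimal \cite{Hof07a} (see also \cite{APT23}), and it is described by so-called integral collections in \cite{AS06} and \cite{AS09}.

Beyond EARSs, the main theorem of \cite{Hof07b} states that $\ker(\cU\to\cW)$ is isomorphic to $\ker(\cU^\ab\to\cW^\ab)$ if $G$ is free abelian and $R$ is reduced and tame. Tameness requires, in the non-simply laced types, a certain direct decomposition of $G$. In \cite{Hof08} Hofmann deduced a criterion for injectivity in type $A_1$, called 2-independence. He asked there whether ``free'' can be weakened to ``torsion free'' or ``involution free'', or be omitted, and he suggested that 2-independence should also matter in the types $B$ and $C$. Other presentations in type $A_1$ are given in \cite{AN13}. For groups with torsion there are two related results. Sinchuk \cite{Sin17} showed that a presentation of this kind in type $A_\ell$ $(\ell\ge2)$ gives a central extension by $H_2(G,\Z)$, even for non-abelian $G$. Niebrzydowski and Przytycki \cite{NP10} showed that the second quandle homology of $G$, with the operation $2g-h$, is $G\wedge G$ if $G$ has odd order.

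In this article we remove all hypotheses from Hofmann's theorem and compute the kernel. Let $S_\sh$ and $S_\lng$ be the sets of those $g\in G$ with $(g,\alpha)\in R$ for a short, respectively long, root $\alpha$. If there is only one root length, we call all roots long. Set $H=\langle S_\lng\rangle$. For a subset $X$ of an $\F_2$-vector space $E$, let $D(X)$ be the $\F_2$-vector space of linear relations among the elements $x\otimes x\in E\otimes E$ with $x\in X\setminus\{0\}$.

\par\medskip\noindent
{\bf Theorem}~ {\it Let $R$ be a root system extended by an arbitrary abelian group $G$. Then the natural map $\ker(\cU\to\cW)\to\ker(\cU^\ab\to\cW^\ab)$ is an isomorphism. If $\Delta$ is reduced, then
\[
\ker(\cU\to\cW)\cong
\begin{cases}
D(S_\lng/2G)&\text{in the types $A_1$ and $C_\ell$ $(\ell\ge3)$,}\\
D(S_\sh/H)&\text{in type $B_\ell$ $(\ell\ge3)$,}\\
D(S_\sh/H)\oplus D(S_\lng/2G)&\text{in type $B_2$,}\\
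0&\text{otherwise.}
\end{cases}
\]}

\noindent
Type $BC_\ell$ reduces to type $C_\ell$ (Remark~\ref{rem:BC}), and the theorem extends to locally finite $\Delta$ (Remark~\ref{rem:infinite}).

The meaning of $\cW$ needs a comment. It is defined in \cite{Hof07b} if $G$ is torsion-free and $R$ is tame, and in \cite{Hof08} for every $G$ in type $A_1$. Our construction agrees with both. In general it yields the Weyl group of any free cover of $R$, modulo the identification of reflections that become equal in $R$ (Proposition~\ref{prop:compare}). The invariant cocycles of \cite{Hof07b} cannot serve for all $G$ (Example~\ref{ex:D4}). Corollary~\ref{cor:any} is a form of the result that does not depend on a choice of Weyl group.

For torsion-free $G$, the first assertion of the theorem can also be obtained from \cite{Hof07b} by a direct limit argument. Torsion is the real difficulty, and our proof does not use Hofmann's theorem. Section~2 fixes the notation. In Section~3 we show that the relevant central part of $\cU'$ is a quotient of an explicit group $\Omega$. In Section~4 we embed $\Omega$ in a variant of the exterior square of $G$, from which $\cW$ is built in Section~5. The last section contains the proof of the theorem and of the following consequence.

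\par\medskip\noindent
{\bf Corollary}~ {\it For every abelian group $G$ we have $\cU\cong\cW\times\ker(\cU\to\cW)$, and $\cU\to\cW$ is injective if and only if $R$ is minimal. In type $A_1$ the criterion of \cite{Hof08} holds without any hypothesis on $G$.}

\section{Root systems extended by an abelian group}

In this section we recall the setting of \cite{Yos04} and \cite{Hof07b} and attach some subgroups of $G$ to the root system. We write $[a,b]=aba^{-1}b^{-1}$, and $\cX'$ denotes the commutator subgroup of a group $\cX$. For facts about finite root systems we refer to \cite{Bou68}.

Let $\Delta$ be an irreducible finite root system with Weyl group $\cV$ and coroot lattice $\cL^\vee$, and let $G$ be an abelian group. A root $\beta$ defines a homomorphism $\beta:G\otimes\cL^\vee\to G$ by $\beta(g\otimes\lambda)=\langle\lambda,\beta\rangle g$. The reflection $r_\beta$ acts on $G\otimes\cL^\vee$ by $r_\beta.\kappa=\kappa-\beta(\kappa)\otimes\beta^\vee$.

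\begin{defn}{\bf (Extended root system)}
Let $R\subseteq G\times\Delta$ and $S_\alpha=\{g~|~(g,\alpha)\in R\}$. Then $R$ is a \emph{root system of the kind $\Delta$ extended by $G$} if the sets $S_\alpha$ are non-empty, their union generates $G$, we have $0\in S_\alpha$ for indivisible $\alpha$, and
\begin{equation}\label{eq:R3}
S_\beta-\langle\alpha^\vee,\beta\rangle S_\alpha\subseteq S_{r_\alpha.\beta}
\qquad\text{for all }\alpha,\beta\in\Delta.
\end{equation}
\end{defn}

Taking $\alpha=\beta$ shows $R=-R$. Set $r_{(g,\beta)}=(g\otimes\beta^\vee,r_\beta)\in(G\otimes\cL^\vee)\rtimes\cV$. This is an involution, and for $v\in\cV$ and $\kappa\in G\otimes\cL^\vee$ we have
\begin{equation}\label{eq:conj}
v\,r_{(g,\beta)}v^{-1}=r_{(g,v.\beta)},\qquad
\kappa\,r_{(g,\beta)}\kappa^{-1}=r_{(g+\beta(\kappa),\beta)}.
\end{equation}
So $r_{(g,\alpha)}r_{(h,\beta)}r_{(g,\alpha)}=r_{(h-\langle\alpha^\vee,\beta\rangle g,\,r_\alpha.\beta)}$, and $T=\{r_a~|~a\in R\}$ is closed under conjugation by its elements. Let $\cA$ be the group generated by $T$. These are the objects $T$ and $\cA$ of \cite{Hof07b} if $G$ is torsion-free, and those of \cite{Hof08} in type $A_1$. If $\Delta$ is reduced, then every coroot is part of a basis of $\cL^\vee$, so $r_a=r_b$ holds only for $a=\pm b$.

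\begin{defn}{\bf (Reflection group)}
In this article a \emph{reflection group} is a group $\cX$ with generators $t^\cX$ $(t\in T)$ that satisfy the relations in (\ref{eq:U}), such that $t^\cX\mapsto t$ extends to a homomorphism $\cX\to\cA$.
\end{defn}

The group $\cU$ is a reflection group and maps onto every other one. It is the initial reflection group of \cite{Hof07b}.

\begin{rem}\label{rem:BC}
The trimming of \cite{Hof07b} works for every $G$. Suppose $\Delta$ is of type $BC_\ell$. The roots $\alpha$ with $2\alpha\notin\Delta$ form a system $\Delta'$ of type $C_\ell$ with the same $\cV$ and $\cL^\vee$. Let $R'$ arise from $R$ by replacing $(g,\alpha)$ with $(2g,2\alpha)$ whenever $2\alpha\in\Delta$. Since $r_{(g,\alpha)}=r_{(2g,2\alpha)}$, the set of reflections of $R'$ is again $T$. As $R'=-R'$ and $\Delta'$ is reduced, this gives (\ref{eq:R3}) for $R'$. Also $\{0\}\times\Delta'\subseteq R'$. So $R'$ is a root system of the kind $\Delta'$ extended by a subgroup of $G$, with the same $T$, $\cA$ and $\cU$. The Weyl group of $R$ is by definition that of $R'$.
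\end{rem}

From now on $\Delta$ is reduced, with simple roots $\alpha_1,\dots,\alpha_\ell$. \emph{Type $B$} means $B_\ell$ with $\ell\ge2$, and \emph{type $C$} means $C_\ell$ with $\ell\ge1$, where $C_1=A_1$ and $C_2=B_2$. Let $k\in\{1,2,3\}$ be the squared ratio of the root lengths. If $k=1$, then all roots are called long, and everything that refers to short roots is to be omitted. Set
\[
G_\beta=\langle S_\beta\rangle,\qquad
\cK=\sum_{\beta\in\Delta}G_\beta\otimes\beta^\vee,\qquad
M_\beta=\beta(\cK)=\sum_{\alpha\in\Delta}\langle\alpha^\vee,\beta\rangle G_\alpha .
\]
Then $\cA=\cK\rtimes\cV$. By the next lemma, $S_\beta$, $G_\beta$ and $M_\beta$ depend only on the length $\sigma\in\{\sh,\lng\}$ of $\beta$. We use $\beta$ and $\sigma$ interchangeably as subscripts, we abbreviate the subscript $\alpha_i$ to $i$, and we set $H=G_\lng$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] The set $S_\beta$ depends only on the length of $\beta$. We have $S_\beta+M_\beta=S_\beta$ and $2G_\beta\subseteq M_\beta\subseteq S_\beta$.
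\item[(ii)] We have $kG\subseteq H\subseteq G=G_\sh$ and
\[
M_\sh=\begin{cases}H&\text{in type $B$,}\\ G&\text{otherwise,}\end{cases}
\qquad
M_\lng=\begin{cases}2G&\text{in type $C$,}\\ H&\text{otherwise.}\end{cases}
\]
\item[(iii)] $\cK=\bigoplus_{i}G_i\otimes\alpha_i^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $0\in S_\alpha$, (\ref{eq:R3}) gives $S_\beta\subseteq S_{r_\alpha.\beta}$, and $\cV$ is transitive on the roots of each length. Hence $S_\alpha=S_{-\alpha}=-S_\alpha$, and (\ref{eq:R3}) becomes $S_\beta\pm\langle\alpha^\vee,\beta\rangle S_\alpha\subseteq S_\beta$. The remaining claims follow.

(ii) If $\alpha$ is short, $\beta$ is long and they are not orthogonal, then $\langle\beta^\vee,\alpha\rangle=\pm1$ and $\langle\alpha^\vee,\beta\rangle=\pm k$. So $H\subseteq M_\sh$, whence $G_\sh=G$, and $kG\subseteq M_\lng$. Two non-proportional roots of the same length have pairing $0$ or $\pm1$. The value $\pm1$ occurs except for the short roots in type $B$ and the long roots in type $C$. This gives the formulas.

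(iii) The right-hand side is $\cV$-invariant, because $\alpha_j(\cK)\subseteq G_j$. Every root is conjugate to a simple root.
\end{proof}

So $\overline G_\sigma=G_\sigma/M_\sigma$ is an $\F_2$-vector space. Let $\overline S_\sigma$ be the image of $S_\sigma$ in it. By (\ref{eq:conj}), the $\cA$-conjugacy classes in $T$ correspond to the elements of the disjoint union of $\overline S_\sh$ and $\overline S_\lng$.

\begin{defn}{\bf (Free cover)}
Let $\pi:\widetilde G\to G$ be a surjective homomorphism with $\widetilde G$ free abelian, and let $P$ be its kernel. The sets $\widetilde S_\alpha=\pi^{-1}(S_\alpha)$ define a root system $\widetilde R$ extended by $\widetilde G$, which we call a \emph{free cover} of $R$. The objects belonging to $\widetilde R$ are marked with a tilde.
\end{defn}

Note that $\widetilde G_\sigma=\pi^{-1}(G_\sigma)$ contains $P$, and that $\pi(\widetilde M_\sigma)=M_\sigma$.

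\section{The initial reflection group}

In this section we determine generators and some relations for the part of $\cU'$ that maps trivially to $\cA$. For EARSs, the elements $x_\beta(g)$ below and their commutators are studied in \cite{AS09}, and the commutator map is a principal tool in \cite{Hof07b}.

If $u\in\cU$ has image $a\in\cA$, then the defining relations give
\begin{equation}\label{eq:conjU}
u\,t^\cU u^{-1}=(ata^{-1})^\cU\qquad\text{for all }t\in T.
\end{equation}
So $\cZ=\ker(\cU\to\cA)$ is central. If $s,t\in T$ satisfy $(st)^m=1$, then the alternating word $s^\cU t^\cU\cdots s^\cU$ with $2m-1$ letters is a conjugate of a generator, so it equals $t^\cU$ by (\ref{eq:conjU}). In particular the elements $r_{(0,\alpha_i)}^\cU$ satisfy the Coxeter relations of $\cV$. We may therefore regard $\cV$ as a subgroup of $\cU$, with $r_\beta=r_{(0,\beta)}^\cU$. Set
\[
x_\beta(g)=r_{(g,\beta)}^\cU\,r_\beta\qquad\text{for }g\in S_\beta,
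\]
and let $\cN$ be the subgroup generated by these elements. It is normalized by $\cV$ and maps onto $\cK$, so $\cU=\cN\rtimes\cV$, and $\cN$ is a central extension of $\cK$ by $\cZ$. For $n\in\cN$ with image $\kappa\in\cK$ we write $\beta(n)=\beta(\kappa)$. With $m=\beta(n)$, equations (\ref{eq:conj}) and (\ref{eq:conjU}) yield
\begin{align}
[n,r_\beta]&=x_\beta(m),\label{eq:nr}\\
n\,x_\beta(g)\,n^{-1}&=r^\cU_{(g+m,\beta)}r^\cU_{(m,\beta)}=x_\beta(g+m)\,x_\beta(m)^{-1}.\label{eq:nx}
\end{align}

\begin{prop}\label{prop:normal}
We have $\cU'\cap\cN=\cN'x_1(M_1)\cdots x_\ell(M_\ell)$ and $\cU'\cap\cZ=\cN'$.
\end{prop}

\begin{proof}
By (\ref{eq:nx}), the map $x_i:M_i\to\cN/\cN'$ is a homomorphism. So $\cY=\cN'x_1(M_1)\cdots x_\ell(M_\ell)$ is a normal subgroup of $\cN$ with abelian quotient. By (\ref{eq:nr}) we have $\cY\subseteq\cU'$, and $[n,r_i]\in\cY$ for all $n\in\cN$ and all $i$. Hence $\cY$ is normal in $\cU$ and $\cU/\cY=(\cN/\cY)\times\cV$. This gives $\cU'\cap\cN=\cY$.

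Clearly $\cN'\subseteq\cZ$. An element of $\cN'x_1(m_1)\cdots x_\ell(m_\ell)$ has the image $\sum m_i\otimes\alpha_i^\vee$ in $\cK$. If it lies in $\cZ$, then all $m_i$ vanish, so it lies in $\cN'$.
\end{proof}

The following presentation is reminiscent of Matsumoto's description of central elements of Steinberg groups by symbols \cite{Mat69}.

\begin{defn}{\bf (Symbol group)}
Let $\Omega$ be the abelian group generated by \emph{symbols} $\{m,g\}_\sigma$, for $\sigma\in\{\sh,\lng\}$, $m\in M_\sigma$ and $g\in G_\sigma$, which are additive in $m$ and in $g$ and satisfy
\begin{enumerate}
\item[(O1)] $\{m,m\}_\sigma=0$ for $m\in M_\sigma$,
\item[(O2)] $\{2g,g\}_\sigma=0$ for $g\in G_\sigma$,
\item[(O3)] $\{kg,h\}_\lng=-\{h,g\}_\sh$ for $g\in G$ and $h\in H$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:symbols}
There is a surjective homomorphism $\Omega\to\cN'$ that maps $\{\beta(n),g\}_\beta$ to $[n,x_\beta(g)]$ for all $n\in\cN$, $\beta\in\Delta$ and $g\in S_\beta$.
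\end{prop}

\begin{proof}
The commutator of $\cN$ induces an alternating bihomomorphism $c:\cK^2\to\cN'$. It is $\cV$-invariant, since $\cN'$ is central in $\cU$. If $\beta(\kappa)=0$, then (\ref{eq:nx}) shows that $c(\kappa,g\otimes\beta^\vee)=1$ for $g\in S_\beta$, and hence for $g\in G_\beta$. So there is a unique bihomomorphism $c_\beta:M_\beta\times G_\beta\to\cN'$ with
\[
c(\kappa,g\otimes\beta^\vee)=c_\beta(\beta(\kappa),g).
\]
By invariance, $c_\beta$ depends only on the length of $\beta$. The values of the maps $c_\beta$ generate $\cN'$. It remains to verify the three relations.

Let $m\in M_\beta$. Since $r_\beta$ inverts $x_\beta(m)$, equation (\ref{eq:nr}) for the element $x_\beta(m)$ reads $x_\beta(m)^2=x_\beta(2m)$. So (\ref{eq:nx}) gives $c_\beta(m,m)=x_\beta(2m)x_\beta(m)^{-2}=1$. Next, $c_\beta(2g,g)=c(g\otimes\beta^\vee,g\otimes\beta^\vee)=1$. Finally, choose $\alpha$ short and $\beta$ long with $\langle\alpha^\vee,\beta\rangle=k$ and $\langle\beta^\vee,\alpha\rangle=1$. Then
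\[
c_\beta(kg,h)=c(g\otimes\alpha^\vee,h\otimes\beta^\vee)
=c(h\otimes\beta^\vee,g\otimes\alpha^\vee)^{-1}=c_\alpha(h,g)^{-1}.\qedhere
\]
\end{proof}

\section{Exterior squares}

In this section we embed $\Omega$ in a group $\Lambda$ that takes over the role of $G\wedge G$. This is the step at which the torsion of $G$ has to be controlled.

\begin{defn}{\bf (Exterior square of the pair $(G,H)$)}
Let $\Lambda$ be the abelian group generated by elements $g\wedge_\sigma g'$, for $\sigma\in\{\sh,\lng\}$ and $g,g'\in G_\sigma$, which are biadditive and alternating in $g,g'$ and satisfy
\begin{equation}\label{eq:link}
g\wedge_\sh h=(kg)\wedge_\lng h\qquad\text{for }g\in G,~h\in H.
\end{equation}
\end{defn}

If $k=1$, then $\Lambda=G\wedge G$. Set $d_\sh=k$ and $d_\lng=1$. The relations show that there are homomorphisms
\[
\Omega\to\Lambda,~~\{m,g\}_\sigma\mapsto m\wedge_\sigma g,
\qquad
\iota:\Lambda\to G\wedge G,~~g\wedge_\sigma g'\mapsto d_\sigma\,g\wedge g'.
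\]
By Lemma~\ref{lem:basic}(ii), the groups $\Omega$ and $\Lambda$ depend only on $\Delta$ and the pair $(G,H)$, and they make sense for every pair with $kG\subseteq H\subseteq G$. They are the direct limits of the corresponding groups for the pairs $(G_0,H\cap G_0)$, where $G_0$ runs through the finitely generated subgroups of $G$. So the injectivity of the maps above can be tested on these pairs.

\begin{lem}\label{lem:Lambda}
\begin{enumerate}
\item[(i)] If $G$ is torsion-free, then $\iota$ is injective.
\item[(ii)] For a free cover, $\widetilde\Lambda\to\Lambda$ is surjective, and its kernel is generated by the elements $h\wedge_\lng p$ with $h\in\widetilde H$ and $p\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $k>1$ and that $G$ is finitely generated. Choose a basis $(e_i)$ of $G$ and numbers $k_i\in\{1,k\}$ such that $(k_ie_i)$ is a basis of $H$. Then $\Lambda$ is generated by the elements $a_{ij}=e_i\wedge_\sh e_j$ and $b_{ij}=k_ie_i\wedge_\lng k_je_j$ with $i<j$. By (\ref{eq:link}), $a_{ij}$ is a multiple of $b_{ij}$ if $k_i=1$ or $k_j=1$, and otherwise $b_{ij}=ka_{ij}$. So one generator for each pair $i<j$ suffices, and $\iota$ maps it to a non-zero multiple of $e_i\wedge e_j$. These images are linearly independent.

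(ii) The group $G_\sigma\wedge G_\sigma$ is the quotient of $\widetilde G_\sigma\wedge\widetilde G_\sigma$ by the elements $g\wedge p$ with $p\in P$. So the kernel is generated by the elements $h\wedge_\lng p$ and $g\wedge_\sh p=(kg)\wedge_\lng p$.
\end{proof}

\begin{thm}\label{thm:inj}
The map $\Omega\to\Lambda$ is injective for every abelian group $G$.
\end{thm}

\begin{proof}
If the type is neither $B$ nor $C$, then $M_\sigma=G_\sigma$, and the two presentations are the same. So suppose that the type is $B$ or $C$.

\medskip\noindent
{\bf Step 1:} \emph{$G$ is torsion-free.} We may assume that $G$ is finitely generated. The group $\Omega$ is generated by the symbols of a single length $\sigma$. This is clear in type $A_1$. It follows from (O3) with $\sigma=\lng$ in type $B$, where $M_\sh=H$, and with $\sigma=\sh$ in type $C_\ell$ $(\ell\ge3)$, where $M_\lng=2G$. We drop the subscript $\sigma$ from the symbols.

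Choose bases $(e_i)$ of $G_\sigma$ and $(m_i)$ of $M_\sigma$ with $m_i\in\{e_i,2e_i\}$. We have $\{m_i,e_i\}=0$ by (O1) or (O2). Polarizing these two relations gives $\{m,m'\}=-\{m',m\}$ and $\{2g,g'\}=-\{2g',g\}$. Let $i\ne j$. If $m_i=e_i$, then $\{m_j,e_i\}=-\{m_i,m_j\}$ is a multiple of $\{m_i,e_j\}$, and similarly if $m_j=e_j$. In the remaining case $\{m_j,e_i\}=-\{m_i,e_j\}$. So $\Omega$ is generated by one symbol for each pair $i<j$, whose image in $G\wedge G$ is a non-zero multiple of $e_i\wedge e_j$. Hence $\Omega\to G\wedge G$ is injective.

\medskip\noindent
{\bf Step 2:} \emph{$G$ is arbitrary.} Choose a free cover. By Step~1 we may identify $\widetilde\Omega$ with a subgroup of $\widetilde G\wedge\widetilde G$, so that $\{m,g\}_\sigma=d_\sigma\,m\wedge g$. The map $\widetilde\Omega\to\Omega$ is surjective. Let $\xi\in\widetilde\Omega$ have trivial image in $\Lambda$. We must show that it has trivial image in $\Omega$. By Lemma~\ref{lem:Lambda}(ii), $\xi$ is the image of some $\eta\in\widetilde H\otimes P$ under $h\otimes p\mapsto h\wedge p$.

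If the type is not $C$, then $\widetilde M_\lng=\widetilde H$. So $\xi$ is a sum of symbols $\{h,p\}_\lng$ with $p\in P$, and these vanish in $\Omega$.

Now let the type be $C$. Then $\widetilde M_\lng=2\widetilde G\subseteq\widetilde H$, and all symbols lie in $2(\widetilde G\wedge\widetilde G)$. Let $E=\widetilde G/2\widetilde G$, and let $E_P\subseteq E_H$ be the images of $P$ and $\widetilde H$ in $E$. The image of $\eta$ in $E_H\otimes E_P$ lies in the kernel of $E_H\otimes E_P\to E\wedge E$. Extending a basis of $E_P$ to bases of $E_H$ and $E$, we see that this kernel is spanned by the elements $e\otimes e$ with $e\in E_P$. The kernel of $\widetilde H\otimes P\to E_H\otimes E_P$ is generated by the images of $2\widetilde G\otimes P$ and $\widetilde H\otimes(P\cap2\widetilde G)$. So $\eta$ is an integral combination of elements
\[
p\otimes p,\qquad 2g\otimes p,\qquad h\otimes q
\qquad(p\in P,~g\in\widetilde G,~h\in\widetilde H,~q\in P\cap2\widetilde G).
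\]
Their images in $\widetilde G\wedge\widetilde G$ are $0$, $\{2g,p\}_\lng$ and $-\{q,h\}_\lng$. These vanish in $\Omega$, because $\pi(p)=\pi(q)=0$.
\end{proof}

From now on we regard $\Omega$ as a subgroup of $\Lambda$.

\section{The Weyl group}

In this section we construct $\cW$ from a $\Lambda$-valued bihomomorphism on $\cK$ and compare it with the earlier definitions. The bihomomorphism is not $\cV$-invariant in general. It comes from a non-symmetric ``half'' of the invariant form, a device familiar from the construction of Frenkel and Kac \cite{FK80}.

Using Lemma~\ref{lem:basic}(iii), define a bihomomorphism $\eps:\cK^2\to\Lambda$ by
\begin{equation}\label{eq:eps}
\eps(g\otimes\alpha_i^\vee,h\otimes\alpha_j^\vee)=
\begin{cases}
(\langle\alpha_i^\vee,\alpha_j\rangle g)\wedge_j h&\text{if }i<j,\\
g\wedge_i h&\text{if }i=j,\\
0&\text{if }i>j,
\end{cases}
\end{equation}
for $g\in G_i$ and $h\in G_j$. The values with $i\neq j$ lie in $\Omega$.

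Let $(\cdot|\cdot)$ be the $\cV$-invariant symmetric form on $\cL^\vee$ with $(\beta^\vee|\beta^\vee)=2d_\beta$, so that $(\lambda|\beta^\vee)=d_\beta\langle\lambda,\beta\rangle$. Let $b$ be the bilinear form on $\cL^\vee$ for which $b(\alpha_i^\vee,\alpha_j^\vee)$ equals $(\alpha_i^\vee|\alpha_j^\vee)$, $d_i$ or $0$ according as $i<j$, $i=j$ or $i>j$. Then $b(\lambda,\mu)+b(\mu,\lambda)=(\lambda|\mu)$, and $\iota\eps$ is the restriction to $\cK^2$ of the bihomomorphism $(g\otimes\lambda,h\otimes\mu)\mapsto b(\lambda,\mu)\,g\wedge h$. Hence
\begin{equation}\label{eq:omega}
\iota\eps(\kappa,\kappa')-\iota\eps(\kappa',\kappa)=\omega(\kappa,\kappa'),
\quad\text{where}\quad
\omega(g\otimes\lambda,h\otimes\mu)=(\lambda|\mu)\,g\wedge h.
\end{equation}

\begin{lem}\label{lem:eps}
For $\alpha,\beta\in\Delta$, $\kappa\in\cK$ and $g,h\in G_\beta$ we have
\begin{enumerate}
\item[(i)] $\eps(\kappa,h\otimes\beta^\vee)-\eps(h\otimes\beta^\vee,\kappa)=\beta(\kappa)\wedge_\beta h$,
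\item[(ii)] $\eps(g\otimes\beta^\vee,h\otimes\beta^\vee)=g\wedge_\beta h$,
\item[(iii)] $\eps(\langle\beta^\vee,\alpha\rangle g\otimes\alpha^\vee,g\otimes\beta^\vee)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements involved lift to a free cover, and $\eps$ is compatible with $\pi$. So we may assume that $G$ is free and, by Lemma~\ref{lem:Lambda}(i), check the identities after applying $\iota$. Then (i) follows from (\ref{eq:omega}), (ii) from $b(\beta^\vee,\beta^\vee)=d_\beta$, and (iii) from $g\wedge g=0$.
\end{proof}

Let $\cH$ be the group $\Lambda\times\cK$ with the multiplication
\[
(z,\kappa)(z',\kappa')=(z+z'+\eps(\kappa,\kappa'),\kappa+\kappa').
\]
We identify $\Lambda$ with the central subgroup $\Lambda\times\{0\}$. For $n=(z,\kappa)$ we write $\beta(n)=\beta(\kappa)$, and for $g\in G_\beta$ we set $y_\beta(g)=(0,g\otimes\beta^\vee)$. The group $\cH$ is generated by $\Lambda$ and these elements. Parts (i) and (ii) of Lemma~\ref{lem:eps} say
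\begin{equation}\label{eq:y}
[n,y_\beta(h)]=\beta(n)\wedge_\beta h,\qquad
y_\beta(g)y_\beta(h)=(g\wedge_\beta h)\,y_\beta(g+h).
\end{equation}
In particular $y_\beta(g)^{-1}=y_\beta(-g)=y_{-\beta}(g)$.

\begin{lem}\label{lem:action}
The group $\cV$ acts on $\cH$ by automorphisms in such a way that $r_\beta.n=y_\beta(-\beta(n))\,n$. This action fixes $\Lambda$ and satisfies $v.y_\beta(g)=y_{v.\beta}(g)$.
\end{lem}

\begin{proof}
Set $\rho_\beta(n)=y_\beta(-\beta(n))\,n$. With $m=\beta(n)$ and $m'=\beta(n')$, (\ref{eq:y}) gives
\[
\rho_\beta(n)\rho_\beta(n')
=(-m\wedge_\beta m')\,y_\beta(-m)y_\beta(-m')\,nn'
=y_\beta(-m-m')\,nn'=\rho_\beta(nn').
\]
The homomorphism $\rho_\beta$ fixes $\Lambda$ and induces $r_\beta$ on $\cK$, so it is an automorphism. By Lemma~\ref{lem:eps}(iii),
\[
\rho_\alpha(y_\beta(g))=y_\alpha(-\langle\beta^\vee,\alpha\rangle g)\,y_\beta(g)=y_{r_\alpha.\beta}(g).
\]
So if a product of reflections $r_\alpha$ is trivial in $\cV$, then the corresponding product of the $\rho_\alpha$ fixes a generating set of $\cH$.
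\end{proof}

\begin{defn}{\bf (Weyl group)}
The \emph{Weyl group} $\cW$ of $R$ is the subgroup of $\cH\rtimes\cV$ generated by the elements $r_{(g,\beta)}^\cW=y_\beta(g)\,r_\beta$ with $(g,\beta)\in R$.
\end{defn}

\begin{prop}\label{prop:W}
The group $\cW$ is a reflection group. The homomorphism $\cU\to\cW$ maps $x_\beta(g)$ to $y_\beta(g)$, and the composition $\Omega\to\cN'\to\cW$ is the inclusion of $\Omega$ in $\Lambda$.
\end{prop}

\begin{proof}
The element $y_\beta(g)r_\beta$ is unchanged if $(g,\beta)$ is replaced by $(-g,-\beta)$. It maps to $r_{(g,\beta)}\in\cA$, and its square is $y_\beta(g)y_{-\beta}(g)=1$. Conjugation by $v\in\cV$ takes it to $y_{v.\beta}(g)r_{v.\beta}$. For $n\in\cH$ and $m=\beta(n)$, Lemma~\ref{lem:action} and (\ref{eq:y}) give
\[
n\,y_\beta(g)r_\beta\,n^{-1}
=n\,y_\beta(g)\,n^{-1}y_\beta(m)\,r_\beta
=(m\wedge_\beta g)\,y_\beta(g)y_\beta(m)\,r_\beta
=y_\beta(g+m)\,r_\beta .
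\]
Comparison with (\ref{eq:conj}) shows that the relations in (\ref{eq:U}) hold. The last assertion follows from Proposition~\ref{prop:symbols} and the first formula in (\ref{eq:y}).
\end{proof}

\begin{prop}\label{prop:compare}
\begin{enumerate}
\item[(i)] If $G$ is torsion-free, then $\cW$ is isomorphic, as a reflection group, to the subgroup of $((G\wedge G)\times_\omega\cK)\rtimes\cV$ generated by the elements $(0,g\otimes\beta^\vee,r_\beta)$ with $(g,\beta)\in R$. Here $\omega$ is used as the cocycle, and $\cV$ acts on the factor $\cK$ only.
\item[(ii)] For every free cover, $\cW$ is the quotient of $\widetilde\cW$ by the subgroup generated by the elements $r^{\widetilde\cW}_{(g+p,\beta)}r^{\widetilde\cW}_{(g,\beta)}$ with $(g,\beta)\in\widetilde R$ and $p\in P$.
\end{enumerate}
In particular, $\cW$ does not depend on the choice or the order of the simple roots.
\end{prop}

\begin{proof}
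(i) By (\ref{eq:omega}), the map $(z,\kappa)\mapsto(\iota(2z-\eps(\kappa,\kappa)),\kappa)$ is a homomorphism from $\cH$ to $(G\wedge G)\times_\omega\cK$. It is injective, since $\iota$ is injective and $G\wedge G$ is torsion-free. It sends $y_\beta(g)$ to $(0,g\otimes\beta^\vee)$ by Lemma~\ref{lem:eps}(ii). So it is $\cV$-equivariant on a generating set.

(ii) The map $\pi$ induces a $\cV$-equivariant homomorphism $\widetilde\cH\to\cH$, and thus a surjection $\widetilde\cW\to\cW$. The given elements equal
\[
y_\beta(g+p)\,y_\beta(-g)=(g\wedge_\beta p)\,y_\beta(p)
\]
and lie in its kernel. The subgroup they generate contains all $y_\beta(p)$, and so by Lemma~\ref{lem:Lambda}(ii) it contains $\ker(\widetilde\Lambda\to\Lambda)$. Any element of $\ker(\widetilde\cH\to\cH)$ has a second component $\sum p_i\otimes\alpha_i^\vee$ with $p_i\in P$. Multiplying it by the elements $y_i(-p_i)$ moves it into $\ker(\widetilde\Lambda\to\Lambda)$.
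\end{proof}

\begin{rem}\label{rem:agree}
In type $A_1$ we have $\cK=G$, $\eps(g,h)=g\wedge h$ and $r_\beta.(z,g)=(z,-g)$. So $\cW$ is the Weyl group of \cite{Hof08}, for every $G$. For torsion-free $G$ and tame $R$, the Weyl group of \cite[Section~7]{Hof07b} is defined as in Proposition~\ref{prop:compare}(i), with a universal cocycle $\curlywedge$ in place of $\omega$. It is shown there that the target of $\curlywedge$ embeds in $G\wedge G$, in such a way that $\curlywedge$ becomes a non-zero rational multiple of $\omega$. Rescaling the first coordinate identifies the two groups.
\end{rem}

\section{The kernel of $\cU\to\cW$}

In this section we prove the main theorem and derive its consequences. Throughout, $G$ is an arbitrary abelian group. We first describe the commutator subgroup of $\cW$. In type $A_1$, the homomorphism $\theta$ of the next lemma is due to Hofmann \cite{Hof08}. Set $Q=\bigoplus_\sigma\overline G_\sigma\otimes\overline G_\sigma$.

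\begin{lem}\label{lem:theta}
There is a homomorphism $\theta:\cH\to Q$ with kernel $\cW'\cap\cH$ such that $\theta(y_\beta(g))=\overline g\otimes\overline g\in\overline G_\beta\otimes\overline G_\beta$ for all $\beta\in\Delta$ and $g\in G_\beta$.
\end{lem}

\begin{proof}
Both sides of (\ref{eq:link}) lie in $\Omega$, so $\Lambda/\Omega=\bigoplus_\sigma\overline G_\sigma\wedge\overline G_\sigma$. The exterior square of a vector space embeds in its tensor square. Hence
\[
\tau:\Lambda\to Q,\qquad
g\wedge_\sigma h\mapsto\overline g\otimes\overline h+\overline h\otimes\overline g\in\overline G_\sigma\otimes\overline G_\sigma,
\]
is a homomorphism with kernel $\Omega$. For $\kappa=\sum g_i\otimes\alpha_i^\vee$ set
\[
\theta(z,\kappa)=\tau(z)+\sum_i\overline g_i\otimes\overline g_i .
\]
If $\kappa'=\sum g_i'\otimes\alpha_i^\vee$, then $\tau\eps(\kappa,\kappa')=\sum_i(\overline g_i\otimes\overline g_i'+\overline g_i'\otimes\overline g_i)$ by (\ref{eq:eps}). So $\theta$ is a homomorphism.

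Suppose $\theta(z,\kappa)=0$. If $\overline G_i\neq0$, then by Lemma~\ref{lem:basic}(ii) the root $\alpha_i$ is the only simple root of its length, so $\overline g_i\otimes\overline g_i$ lies in the image of $\tau$. For every linear form $f$ on $\overline G_i$, the form $f\otimes f$ vanishes on this image, and thus $f(\overline g_i)^2=0$. So all $\overline g_i$ vanish, and then $z\in\Omega$. Since the values of (\ref{eq:eps}) with $i\ne j$ lie in $\Omega$, we obtain
\[
\ker\theta=\Omega\times\bigoplus_iM_i\otimes\alpha_i^\vee=\Omega\,y_1(M_1)\cdots y_\ell(M_\ell).
\]
By Propositions~\ref{prop:normal} and \ref{prop:W} this is the image of $\cU'\cap\cN$, which is $\cW'\cap\cH$.

Finally, $r_i.n=y_i(-\alpha_i(n))\,n$ and $\alpha_i(n)\in M_i$, so $\theta$ is $\cV$-invariant. The formula for $\theta(y_\beta(g))$ holds for simple roots and therefore for all roots.
\end{proof}

\begin{thm}\label{thm:main}
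Let $R$ be a root system extended by an abelian group.
\begin{enumerate}
\item[(i)] The maps $\Omega\to\cN'$ and $\cU'\to\cW'$ are isomorphisms.
\item[(ii)] The map $\ker(\cU\to\cW)\to\ker(\cU^\ab\to\cW^\ab)$ is an isomorphism.
\item[(iii)] Both kernels are isomorphic to $D(\overline S_\sh)\oplus D(\overline S_\lng)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The map $\Omega\to\cN'$ is surjective by Proposition~\ref{prop:symbols}. The composition $\Omega\to\cN'\to\cW$ is injective by Proposition~\ref{prop:W} and Theorem~\ref{thm:inj}. So $\Omega\cong\cN'$, and $\cN'$ embeds in $\cW$. The kernel of the surjection $\cU'\to\cW'$ lies in $\cU'\cap\cZ$, which equals $\cN'$ by Proposition~\ref{prop:normal}. Hence it is trivial.

(ii) The map is injective because $\cU'\to\cW'$ is injective, and it is surjective because $\cU'\to\cW'$ is surjective.

(iii) By (\ref{eq:U}), the group $\cU^\ab$ is an $\F_2$-vector space with one basis vector $[s]_\sigma$ for each conjugacy class in $T$, that is, for each $\sigma$ and each $s\in\overline S_\sigma$. The element $x_\beta(g)$ maps to $[\overline g]_\beta+[0]_\beta$. So the image of $\cN$ has the basis $[s]_\sigma+[0]_\sigma$ with $s\in\overline S_\sigma\setminus\{0\}$, and by (ii) it contains $\ker(\cU^\ab\to\cW^\ab)$. By Lemma~\ref{lem:theta}, an element $\sum a_{\sigma,s}([s]_\sigma+[0]_\sigma)$ is trivial in $\cW^\ab$ if and only if $\sum_sa_{\sigma,s}\,s\otimes s=0$ for each $\sigma$.
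\end{proof}

With Lemma~\ref{lem:basic}(ii) this is the theorem stated in the introduction. Following \cite{Hof08}, call $X\setminus\{0\}$ \emph{2-independent} if $D(X)=0$. Following \cite{Hof07a}, call $R$ \emph{minimal} if $\cW$ is not generated by the reflections outside any one conjugacy class of $T$.

\begin{cor}\label{cor:split}
We have $\cU\cong\cW\times D(\overline S_\sh)\times D(\overline S_\lng)$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\cU\to\cW$ is an isomorphism.
\item[(b)] $\overline S_\sh\setminus\{0\}$ and $\overline S_\lng\setminus\{0\}$ are 2-independent.
\item[(c)] $R$ is minimal.
\end{enumerate}
\end{cor}

\begin{proof}
The kernel of $\cU\to\cW$ embeds in the vector space $\cU^\ab$. So it is a retract of $\cU$, which gives the product decomposition. The equivalence of (a) and (b) is Theorem~\ref{thm:main}(iii). If (a) holds, then the conjugacy classes in $T$ form a basis of $\cW^\ab$, which gives (c).

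Suppose that (b) fails. Then there is a relation in $\cW^\ab$ that involves some $[s]_\sigma$ with $s\neq0$. Let $\cW_1$ be generated by the reflections outside this class. It is a normal subgroup that contains $\cV$ and maps onto $\cW^\ab$. So $\cW/\cW_1$ is perfect and is a quotient of the nilpotent group $\cW\cap\cH$. Thus $\cW_1=\cW$, and (c) fails.
\end{proof}

In view of Remark~\ref{rem:agree}, the case of type $A_1$ answers the question in \cite{Hof08}: the hypothesis that $G$ is free can be omitted completely. The next corollary describes $\cU$ without reference to $\cW$, and it shows exactly for which reflection groups Theorem~\ref{thm:main}(ii) remains true.

\begin{cor}\label{cor:any}
The kernel of $\cU\to\cA\times\cU^\ab$ is isomorphic to $\Omega$. For every reflection group $\cX$ there is an exact sequence
\[
1\to\ker(\Omega\to\cX)\to\ker(\cU\to\cX)\to\ker(\cU^\ab\to\cX^\ab)\to1.
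\]
\end{cor}

\begin{proof}
We have $\ker(\cU\to\cX)\subseteq\cZ$ and $\cU'\cap\cZ=\cN'\cong\Omega$, and $\cU'\to\cX'$ is surjective.
\end{proof}

In the simply laced types of rank at least two we have $\Omega=G\wedge G$, in agreement with \cite{Sin17} for $A_\ell$. In type $A_1$ we have $\Omega=2(G\wedge G)$, and in the types $F_4$ and $G_2$ we have $\Omega=\Lambda$. Eliminating the symbols of one length by (O3) gives $\Omega\cong H\wedge H$ in type $B_\ell$ and $\Omega\cong(G\wedge G)/\langle g\wedge h~|~2g=0,~h\in H\rangle$ in type $C_\ell$, for $\ell\ge3$.

\begin{exmp}\label{ex:D4}
Let $\Delta$ be of type $A_2$, let $G=(\Z/2\Z)^2$ with basis $e,f$, and let $R=G\times\Delta$. Then $\Omega=\Lambda$ has order two, and $\cU=\cW$ has order $2\cdot16\cdot6=192$. It is generated by the reflections belonging to $(0,\alpha_1)$, $(e,\alpha_1)$, $(f,\alpha_1)$ and $(0,\alpha_2)$, which satisfy the Coxeter relations of type $D_4$. So $\cW$ is the finite Weyl group of type $D_4$.

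Now let $\cX$ be a reflection group inside $(Z\times_c\cK)\rtimes\cV$, built as in \cite[Section~5]{Hof07b} from an invariant alternating bihomomorphism $c:\cK^2\to Z$. The commutator map of $Z\times_c\cK$ is $2c$, which vanishes because $2\cK=0$. So $\Omega\to\cX$ is trivial. By Corollary~\ref{cor:any}, the map $\ker(\cU\to\cX)\to\ker(\cU^\ab\to\cX^\ab)$ is not injective for any such $c$.
\end{exmp}

\begin{rem}\label{rem:infinite}
Let $\Delta$ be an irreducible locally finite root system of infinite rank. By \cite[\S8]{LN04} it is of type $A$, $B$, $C$, $D$ or $BC$ over an infinite index set, and Remark~\ref{rem:BC} again disposes of type $BC$. Define $R$, $T$ and $\cU$ as before, and define $\cW$ by the descriptions in Proposition~\ref{prop:compare}. The system $\Delta$ is the directed union of finite subsystems $\Delta_0$ of the same type and of rank at least four. The groups $\cU$ and $\cW$ are the direct limits of the corresponding groups for $R\cap(G\times\Delta_0)$, and the sets $\overline S_\sigma$ do not depend on $\Delta_0$. Direct limits commute with kernels and with abelianization. So parts (ii) and (iii) of Theorem~\ref{thm:main} hold for $\Delta$ as well.
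\end{rem}

\begin{thebibliography}{AAB+97}

\bibitem[AAB+97]{AAB97}
B.~N. Allison, S.~Azam, S.~Berman, Y.~Gao, and A.~Pianzola.
Extended affine Lie algebras and their root systems.
{\em Mem. Amer. Math. Soc.}, 126(603), 1997.

\bibitem[AN13]{AN13}
S.~Azam and M.~Nikouei.
Weyl groups associated with affine reflection systems of type $A_1$ (Coxeter type defining relations).
{\em Publ. Res. Inst. Math. Sci.}, 49:123--153, 2013.

\bibitem[APT23]{APT23}
S.~Azam, F.~Parishani, and S.~Tan.
A characterization of minimal extended affine root systems (Relations to elliptic Lie algebras).
arXiv:2303.15884, 2023.

\bibitem[AS06]{AS06}
S.~Azam and V.~Shahsanaei.
Presentation by conjugation for $A_1$-type extended affine Weyl groups.
arXiv:math/0607149, 2006.

\bibitem[AS09]{AS09}
S.~Azam and V.~Shahsanaei.
Extended affine Weyl groups: presentation by conjugation via integral collection.
arXiv:0911.4185, 2009.

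\bibitem[Aza99]{Aza99}
S.~Azam.
Extended affine Weyl groups.
{\em J. Algebra}, 214(2):571--624, 1999.

\bibitem[Bou68]{Bou68}
N.~Bourbaki.
{\em Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}.
Hermann, Paris, 1968.

\bibitem[FK80]{FK80}
I.~B. Frenkel and V.~G. Kac.
Basic representations of affine Lie algebras and dual resonance models.
{\em Invent. Math.}, 62:23--66, 1980.

\bibitem[Hof07a]{Hof07a}
G.~W. Hofmann.
Weyl groups with Coxeter presentation and presentation by conjugation.
{\em J. Lie Theory}, 17:337--355, 2007.

\bibitem[Hof07b]{Hof07b}
G.~W. Hofmann.
Symmetric systems and their applications to root systems extended by abelian groups.
arXiv:0712.0104, 2007.

\bibitem[Hof08]{Hof08}
G.~W. Hofmann.
The Weyl group of type $A_1$ root systems extended by an abelian group.
arXiv:0804.1569, 2008.

\bibitem[Kry00]{Kry00}
Y.~Krylyuk.
On automorphisms and isomorphisms of quasi-simple Lie algebras.
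{\em J. Math. Sci. (New York)}, 100(1):1944--2002, 2000.

\bibitem[LN04]{LN04}
O.~Loos and E.~Neher.
Locally finite root systems.
{\em Mem. Amer. Math. Soc.}, 171(811), 2004.

\bibitem[Mat69]{Mat69}
H.~Matsumoto.
Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 2:1--62, 1969.

\bibitem[NP10]{NP10}
M.~Niebrzydowski and J.~H. Przytycki.
The second quandle homology of the Takasaki quandle of an odd abelian group is an exterior square of the group.
arXiv:1006.0258, 2010.

\bibitem[Sai85]{Sai85}
K.~Saito.
Extended affine root systems. I. Coxeter transformations.
{\em Publ. Res. Inst. Math. Sci.}, 21(1):75--179, 1985.

\bibitem[Sin17]{Sin17}
S.~Sinchuk.
Parametrized symmetric groups and the second homology of a group.
arXiv:1705.10912, 2017.

\bibitem[Yos04]{Yos04}
Y.~Yoshii.
Root systems extended by an abelian group and their Lie algebras.
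{\em J. Lie Theory}, 14(2):371--394, 2004.

\end{thebibliography}

\end{document}
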